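# The brightest black hole mirror

Claude

*Autonomous unpublished manuscript*

## Abstract

Retrolensing is the return of light that has turned around a compact object, and it has been proposed as a way of observing the Earth's past. A Schwarzschild or Reissner–Nordström black hole returns only a thin ring of rays, so the image is extremely faint. We determine how bright it can be. We find the exact supremum of the returned flux over all static, spherical black holes of total mass $M$ that obey the null energy condition, at finite distances and without the strong deflection approximation. For a small, distant, aligned source it is the flux of a filled disc of radius $5.357M$. The supremum is approached by smooth black holes surrounded by collisionless matter, which send a whole annulus of rays exactly back to the emitter. For two configurations previously studied with the Earth as the source, the gain is 19 and 36 magnitudes. We also show that a halo with a small mass fraction $\varepsilon$ can return one-loop rays exactly over an area of at most $(\kappa+o(1))\varepsilon^2M^2$. The constant is sharp, and $\kappa\simeq887$ for a distant emitter.

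## I. Introduction

Light that passes close to a black hole can be bent so far that it comes back to its emitter. These boomerang photons were described for the Schwarzschild geometry in [1] and for the Kerr geometry in [2]. Holz and Wheeler [3] estimated the brightness of the Sun seen in this way and called the effect retrolensing. Later work treated the strong deflection limit [4], charged lenses [5] and the general lens equation [6].

Santos, da Silva, Muniz and Bezerra [7] proposed the Earth as the source. They found apparent magnitudes of about 32 for a $90M_\odot$ black hole at $0.001$ pc and 61 for Sgr A*. Electric or tidal charge changed these values little, and they suggested examining other solutions. In all these cases the deflection angle crosses $\pi$ with nonzero slope. The width of the returned ring is therefore proportional to the tiny angle that the source subtends at the lens.

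Matter can change this slope. Dolan and Stratton [8] found an enhanced backward glory for compact stars whose deflection angle is stationary near $\pi$. Leite, Macedo and Crispino [9] found the same effect for a black hole inside a thin shell, and extended halos were studied in [10]. In those examples the stationary points are isolated. In ordinary optics, the Eaton lens [11] reverses every ray that enters it, and Luneburg's use of Abel inversion allows such lenses to be designed [12,13]. A gravitational lens, however, must also be made of admissible matter. Energy conditions are known to bound photon spheres and shadows [14,15], but we know of no earlier sharp bound on the returned flux, or gravitational lens that realizes one.

The aim of this article is to find the brightest mirror of a given mass. Section II specifies the space–times. Section III describes their photon trajectories. In Section IV we construct black holes with a continuum of boomerang photons (Theorem 1). In Section V we prove that they are optimal (Theorem 2), determine what a light halo can achieve (Theorem 3), and apply the results to the Earth. Section VI discusses their scope. The longer derivations are in the appendices. We use $G=c=1$ and geometrical optics, and matter is taken to be transparent.

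## II. Static Spherical Space–Times

Consider

$$ds^2=-B(r)\,dt^2+A(r)\,dr^2+r^2d\Omega^2,\qquad r>r_h\ge0, \tag{1}$$

with $A,B>0$, and put $N=\sqrt{AB}$ and $w=B/r^2$. We assume that $B$ is $C^1$ and that $B'$ and $N$ are locally absolutely continuous. At large $r$ we require

$$B=1-\frac{2M}{r}+o(r^{-1}),\quad B'=\frac{2M}{r^2}+o(r^{-2}),\quad A=1+\frac{2M}{r}+o(r^{-1}),$$

where $M>0$ is the total (ADM) mass. The space–time is a *black hole* if $r_h>0$ and $B\to0$ as $r\to r_h$.

Let $\rho$ be the density and $p_r,p_t$ the radial and tangential pressures. With $dx=N\,dr$, and with subscripts $x,y$ denoting derivatives, Einstein's equations give

$$8\pi(\rho+p_r)=\frac{2N'}{rNA},\qquad 16\pi r^2(\rho+p_t)=(r^4w_x)_x+2. \tag{2}$$

We call the space–time *admissible* if it obeys the null energy condition, that is, if both expressions are nonnegative. Then $N$ is nondecreasing and $N\le1$. The Reissner–Nordström solution is admissible. Its tidal version, with $Q^2\to-W^2$, is not.

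### Einstein clusters

An Einstein cluster [16] consists of collisionless particles on circular orbits of all orientations. Such clusters are used to model halos around black holes [17]. In terms of the mass function $m(r)$ and the compactness $\chi=m/r$, the field equations are

$$A=\frac1{1-2\chi},\quad \frac{rB'}{B}=\frac{2\chi}{1-2\chi},\quad 4\pi r^2\rho=m',\quad p_r=0,\quad p_t=\frac{\chi\,\rho}{2(1-2\chi)}. \tag{3}$$

Any nondecreasing $m$ with $0<\chi<1/3$ in the matter gives timelike orbits and $0\le p_t\le\rho/2$. The null, weak, dominant and strong energy conditions then all hold. Constant $m$ gives vacuum.

## III. Photon Trajectories at Finite Distance

Define

$$y=\int_r^\infty\frac{N\,dr}{r^2}.$$

A photon of impact parameter $b$ obeys $(dy/d\varphi)^2=b^{-2}-w$. The *outer zone* is the largest interval $0<y<y_p$ on which $w_y>0$. There we use the optical radius $h$, its inverse $p$, and a profile $k$:

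$$h=\frac1p=\frac r{\sqrt B},\qquad k=\frac{dy}{dp}=\sqrt A\,\frac{d\ln r}{d\ln h}. \tag{4}$$

The observer is at rest at $h=D_O$, and the source lies on the sphere $h=D_S$. Both are in the outer zone, with $10M\le D_O\le D_S$. Far from the lens these are the ordinary distances to it.

Trace a ray inward from the observer. We say that it *returns* if it turns and then reaches the source sphere. If it turns in the outer zone, it sweeps the angle

$$\Phi=\sum_{j=O,S}\int_{p_j}^{q}\frac{k(p)\,dp}{\sqrt{q^2-p^2}},\qquad q=\frac1b,\quad p_j=\frac1{D_j}. \tag{5}$$

For $D_O=D_S$, a one-loop boomerang photon has $\Phi=2\pi$. Integrating by parts, each term of (5) equals $k(p_j)\arccos(p_j/q)+\int_{p_j}^q\arccos(p/q)\,dk$. Hence $\Phi$ is locally absolutely continuous, and almost everywhere

$$\frac{d\Phi}{dq}=\frac1q\sum_{j}\left[\frac{p_j\,k(p_j)}{\sqrt{q^2-p_j^2}}+\int_{p_j}^q\frac{p\,dk(p)}{\sqrt{q^2-p^2}}\right]. \tag{6}$$

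In an Einstein cluster, and also in vacuum, Eqs. (3) and (4) give

$$\frac{d\ln r}{d\ln h}=\frac{1-2\chi}{1-3\chi},\qquad k=K(\chi)\equiv\frac{\sqrt{1-2\chi}}{1-3\chi}. \tag{7}$$

Since $K'=(2-3\chi)/[(1-3\chi)^2\sqrt{1-2\chi}]$, the function $K$ increases on $\chi<1/3$. It maps $(0,1/3)$ onto $(1,\infty)$.

A subscript $M$ will denote the Schwarzschild solution of mass $M$. Its profile is $k_M=K(\chi_M)$, where $\chi_M\sqrt{1-2\chi_M}=Mp$. By (6), $d\Phi_M/db<0$. The angle $\Phi_M$ diverges as $b\downarrow3\sqrt3M$, and we set $\Phi_M=\infty$ for smaller $b$. Also $\Phi_M(D_O)<\pi$, because $k_M<2$ for $h\ge10M$.

Let $b_*$ be the solution of $\Phi_M=2\pi$. At this ray, write $b_*'=db/d\Phi_M$ and $\chi_*=\chi_M$. For infinite distances the known values are [18]

$$b_*=5.356959M,\qquad |b_*'|=0.170554M,\qquad\text{so that }\chi_*=0.28404. \tag{8}$$

We need the following comparison. Its proof, in Appendix A, uses a variant of the mass function of Yang and Lü [14].

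**Lemma.** *In an admissible space–time, every returning ray with $b>3\sqrt3M$ turns in the outer zone and satisfies $\Phi(b)\le\Phi_M(b)$.*

## IV. A Continuum of Boomerang Photons

Can all the rays in an interval of impact parameters return to the same point? The following result shows that they can, and that the interval can be almost as large as the Lemma allows.

**Theorem 1.** *Let $\Phi_0>\pi$, define $b_0$ by $\Phi_M(b_0)=\Phi_0$, and let $0<b_1<b_0$. There is a black hole of total mass $M$, surrounded by an Einstein cluster that obeys the dominant and strong energy conditions, for which*

$$\Phi(b)=\min\{\Phi_M(b),\Phi_0\}\qquad\text{for }b_1\le b<D_O. \tag{9}$$

*If (9) is waived on an arbitrarily short interval around $b_0$, the metric can be chosen $C^\infty$.*

*Proof.* Equation (5) can be written $\Phi=T(\vartheta k)$, where

$$(Tu)(b)=2\int_b^\infty\frac{u(h)\,b\,dh}{h\sqrt{h^2-b^2}}$$

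and $\vartheta$ equals $1$, $1/2$ and $0$ on $h<D_O$, $D_O<h<D_S$ and $h>D_S$, respectively. Use this formula to extend $\Phi_M$ to all $b>3\sqrt3M$, and put $f=-d\Phi_M/db\ge0$. Then $\Phi_M(b)=\int_b^\infty f$.

Let $e_a(h)=a/(\pi\sqrt{a^2-h^2})$ for $h<a$, and $e_a(h)=0$ otherwise. The substitution $s=h^{-2}$ shows that $Te_a(b)$ equals $1$ for $b<a$ and $0$ for $b>a$. The same substitution turns $T$ into an Abel transform, which is injective. Therefore

$$\vartheta k_M=\int e_a\,f(a)\,da. \tag{10}$$

Now keep only the terms with $a>b_0$. This leaves $k=k_M$ for $h>b_0$, and gives

$$k(h)=\frac1\pi\int_{b_0}^{D_S}\frac{f(a)\,da}{\sqrt{1-h^2/a^2}}\qquad\text{for }h<b_0. \tag{11}$$

The swept angle for this profile is $\int_{\max(b,b_0)}^\infty f$, which is (9).

It remains to realize (11) with admissible matter. The integrand increases with $h$, so $k$ increases strictly from $k(0)=\Phi_0/\pi>1$ to $k(b_0)=k_M(b_0)$. Hence $\chi=K^{-1}(k)$ lies in $(0,1/3)$ and increases with $h$.

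Define $r(h)$ by integrating the first equation of (7) inward from the Schwarzschild value at $h=b_0$, and set

$$m=\chi r,\qquad A=(1-2\chi)^{-1},\qquad B=r^2/h^2.$$

These functions satisfy (3), have the profile (11), and match the Schwarzschild exterior with the regularity of Section II. Both $\chi$ and $r$ increase with $h$, so $m'>0$. The density is therefore positive, and all the energy conditions hold.

Finally, at $r_1=r(b_1)$ stop the cluster and continue inward with the constant mass $m_0=m(r_1)$. This vacuum region has a horizon at $r_h=2m_0<r_1$. Rays with $b\ge b_1$ do not enter it, so (9) is unchanged.

This cluster has an integrable density singularity at its outer edge and a jump at its inner edge. Appendix B removes both. ∎

With $\Phi_0=2\pi$ and $D_O=D_S$, every photon emitted inward with $b_1\le b\le b_*$ returns exactly to its emitter. By spherical symmetry, the same lens does this for every emitter on that sphere.

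The central hole need not be light. At infinite distances, $\chi$ stays between $K^{-1}(2)=(11-\sqrt{13})/36$ and $\chi_*$. Equation (7) then gives $m_0/M\ge0.72\,(b_1/b_*)^{2.93}$. A hole holding more than a quarter of the total mass is thus compatible with a mirror that covers half of the disc $b<b_*$.

## V. Black Holes as Gravitational Mirrors: The Optimal Apparatus

Let $I$ be the bounded, isotropic radiance of the source as received by the observer. It includes the redshift factor, which is common to all rays, and lenses are compared at equal $I$, $D_O$ and $D_S$.

On the source sphere, let $\gamma$ be the angle from the observer's direction and $\psi$ the azimuth. Put $j(\gamma)=\int_0^{2\pi}I\,d\psi$. We assume that $j$ has a positive maximum at some $\gamma_0<\pi$ and is nonincreasing on $[\gamma_0,\pi]$.

This assumption holds for a uniform disc of angular radius $\beta_S<\pi/2$ centred at $\gamma=\beta<\pi/2$. Indeed, its edge satisfies

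$$\cos\psi=\frac{\cos\beta_S-\cos\gamma\cos\beta}{\sin\gamma\sin\beta},$$

whose $\gamma$-derivative has the sign of $\cos\beta-\cos\beta_S\cos\gamma$. The maximum of $j$ is $2\pi I$ for $\beta<\beta_S$, and $2I\arcsin(\sin\beta_S/\sin\beta)$ for $\beta>\beta_S$.

The retrolensed light is carried by returning rays with $\Phi\ge\pi$. For these rays set $J(\Phi)=j(\gamma)$, where $\cos\gamma=\cos\Phi$. For all other rays set $J=0$. A ray arrives at the angle $\theta$ from the direction of the lens, with $\sin\theta=b/D_O$. Thus $\cos\theta\,d\Omega=b\,db\,d\psi/D_O^2$, and the returned flux is exactly

$$F=\frac1{D_O^2}\int_0^{D_O}J(\Phi(b))\,b\,db. \tag{12}$$

**Theorem 2.** *Put $\Phi_0=2\pi-\gamma_0$. Every admissible space–time of mass $M$ satisfies*

$$F\le F_{\max}\equiv\frac1{D_O^2}\int_0^{D_O}J\big(\min\{\Phi_M(b),\Phi_0\}\big)\,b\,db. \tag{13}$$

*Moreover, $F_{\max}$ is the supremum of $F$ over smooth black holes that obey the dominant and strong energy conditions. No admissible black hole attains it.*

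*Proof.* The function $J$ is nondecreasing on $[0,\Phi_0]$, and $J\le J(\Phi_0)$ everywhere. Where $\Phi_M\ge\Phi_0$, we use $J(\Phi)\le J(\Phi_0)$. Where $\Phi_M<\Phi_0$, we have $b>3\sqrt3M$, and the Lemma gives $J(\Phi)\le J(\Phi_M)$. Integration proves (13).

For the smooth black holes of Theorem 1, the integrands of (12) and (13) agree except on $b<b_1$ and on a short interval around $b_0$. Since $J$ is bounded, $F\to F_{\max}$ as both sets shrink. Finally, Step 1 of Appendix C shows that a black hole captures all rays with $b<\tfrac{3\sqrt3}{2}r_h$, so the inequality is strict. ∎

Take a small uniform source with $\beta=0$. Equations (12) and (13) give, to leading order in $\beta_S$,

$$F_{\max}=\frac{\pi b_*^2I}{D_O^2},\qquad F_M=\frac{4\pi b_*|b_*'|\beta_S\,I}{D_O^2}, \tag{14}$$

where $F_M$ is the flux of the first Schwarzschild ring. At large distances the gain is

$$\frac{F_{\max}}{F_M}=\frac{b_*}{4|b_*'|\beta_S}\simeq\frac{7.85}{\beta_S}. \tag{15}$$

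Alignment is not essential. For $\beta_S\ll\beta\ll1$ we have $F_{\max}\simeq Ib_*^2\beta_S/(\beta D_O^2)$. The first pair of Schwarzschild images gives $2\pi Ib_*|b_*'|\beta_S^2/(\beta D_O^2)$, so the gain is about $5.0/\beta_S$.

### Light halos

We now ask how much can be gained when nearly all the mass is in the hole. Define

$$\varepsilon=1-\frac{r_h}{2M},$$

which for a cluster is the fraction of the mass outside the horizon. Let $\mathcal A$ be the area, with element $2\pi b\,db$, of the returning rays with $|\Phi-2\pi|\le\beta_S$. An aligned uniform source receives from these one-loop rays the image flux $I\mathcal A/D_O^2$. The case $\beta_S=0$ counts the rays with $\Phi$ exactly $2\pi$.

**Theorem 3.** *As $\varepsilon,\beta_S\to0$, uniformly over admissible black holes and over the distances,*

$$\sqrt{\mathcal A}\le(1+o(1))\left[\sqrt\kappa\,\varepsilon M+\sqrt{8\pi b_*|b_*'|\beta_S}\right], \tag{16}$$

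*where*

$$\kappa=\frac{9\pi^3(b_*'/b_*)^2}{(1-3\chi_*)^4(1-8\chi_*^3)^2}. \tag{17}$$

*The constant $\kappa$ is sharp: some admissible black holes have $\Phi=2\pi$ on an annulus of area $(\kappa+o(1))\varepsilon^2M^2$. The clusters of Theorem 1 have $\Phi=2\pi$ on an annulus of area $(\kappa_c+o(1))\varepsilon^2M^2$, where*

$$\kappa_c=\frac{\pi^3(b_*'/b_*)^2(2-3\chi_*)^2}{(1-3\chi_*)^4(1-2\chi_*)^2}. \tag{18}$$

The proof is in Appendix C. The values (8) give $\kappa\simeq887$ and $\kappa_c\simeq464$.

Two regimes follow. If $\varepsilon^2\ll\beta_S$, no admissible halo can do asymptotically better than double the flux of the first ring. If $\beta_S\ll\varepsilon^2$, the best flux grows as $\varepsilon^2$, and collisionless matter achieves more than half of it.

### Retrolensing of the Earth

For the Earth, $\beta_S=6371\,\mathrm{km}/D_S$. Table I applies (15) to the two main configurations of [7]. The last column is the magnitude reported there, corrected by the gain.

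**Table I.** The brightest image of the Earth at fixed lens mass and distance.

| Lens | $\beta_S$ | Magnitude in [7] | $F_{\max}/F_M$ | Optimal magnitude |
|---|---|---|---|---|
| $90M_\odot$ at $0.001$ pc | $2.1\times10^{-7}$ | $\simeq32$ | $3.8\times10^{7}$ | $\simeq13$ |
| Mass of Sgr A* at $7860$ pc | $2.6\times10^{-14}$ | $\simeq61$ | $3.0\times10^{14}$ | $\simeq25$ |

In the first case, a cluster with one percent of the mass has a mirror area of about $0.046M^2$, to leading order in $\varepsilon$. The bare ring has area $2.4\times10^{-6}M^2$, so this cluster already gains about 11 magnitudes.

Geometrical optics requires wavelengths well below $b_*\beta_S$. This length is about 15 cm in the first case and 0.8 mm in the second, so the condition holds for visible light.

## VI. Conclusions

We have found the largest flux that a static spherical black hole of given total mass can return under the null energy condition. It exceeds the Schwarzschild flux by a factor of order $1/\beta_S$, and it is approached by smooth solutions made of a hole and collisionless particles. The faintness found in earlier retrolensing studies is therefore not imposed by general relativity. For a light halo, the mirror area is quadratic in the halo mass, with the sharp coefficient (17).

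The optimal clusters are finely tuned to the lens geometry. We do not claim that they form in nature, and we have not studied their dynamical stability. Theorem 3 concerns one-loop rays only. Under the dominant energy condition, we have shown only that its best constant lies between $\kappa_c$ and $\kappa$. The corresponding optimization for rotating lenses is left open.

## Appendix A: Comparison with the Schwarzschild Angle

Define $\mu(y)$ and $\bar m(y)$ by

$$w_y=2y-6\mu y^2,\qquad w=y^2(1-2\bar my), \tag{A1}$$

so that $\bar m=3y^{-3}\int_0^y\mu(s)s^2ds$. The asymptotic conditions give $y=r^{-1}+o(r^{-2})$ and $w_y=2r^{-1}-6Mr^{-2}+o(r^{-2})$. Hence $\mu(0^+)=M$.

Since $d/dy=-r^2\,d/dx$, the second equation of (2) reads

$$16\pi r^2(\rho+p_t)=w_{yy}-\frac{2r}{N}w_y+2.$$

Combining this with (A1),

$$-6y^2\mu_y=16\pi r^2(\rho+p_t)+2\left(\frac rN-\frac1y\right)w_y. \tag{A2}$$

Because $N$ is nondecreasing and at most $1$, we have

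$$N/r\le y\le1/r. \tag{A3}$$

The right side of (A2) is therefore nonnegative in the outer zone, and there $\mu\le\bar m\le M$.

It follows that $w_y\ge2y(1-3My)$ and $w\ge y^2(1-2My)$. The outer zone thus extends at least to $y=1/(3M)$, where $w\ge1/(27M^2)$, unless the space–time ends first. Consequently a returning ray with $b>3\sqrt3M$ turns in the outer zone.

Along such a ray $y<1/(3M)$ and $p\ge y\sqrt{1-2My}$. The function $\chi\sqrt{1-2\chi}$ increases for $\chi<1/3$, so $My\le\chi_M(p)$. Therefore

$$k=\frac{2p}{w_y}=\frac{\sqrt{1-2\bar my}}{1-3\mu y}\le K(\bar my)\le K(\chi_M)=k_M. \tag{A4}$$

Substitution in (5) proves the Lemma. ∎

## Appendix B: Smooth Clusters

Choose a short interval $[b_-,b_+]$ containing $b_0$, and a smooth nondecreasing step $\zeta$ that rises from $0$ to $1$ across it. By sliding the interval we can arrange $\int\zeta f=\Phi_0$.

Replace $f$ by $\zeta f$ in (10). The resulting profile satisfies (9) outside the interval and equals $k_M$ for $h\ge b_+$. For $h<b_-$ it is smooth, increasing and greater than $1$, as before.

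Near the interval, write $k=k_M-\Delta$ and $g=(1-\zeta)f$. Then

$$\Delta(h)=\frac1\pi\int_0^\infty g\big(\sqrt{h^2+\xi^2}\big)\,d\xi,$$

which is smooth, and is small when the interval is short. For $h<b_+$ the same integral is

$$\Delta(h)=\frac{\sqrt{b_+^2-h^2}}{\pi}\int_0^1g\Big(\sqrt{h^2+(b_+^2-h^2)s^2}\Big)\,ds.$$

Let $L$ bound $|f'/f|$ in a fixed neighbourhood of $b_0$, so that $g'\le Lg$. The argument of $g$ has $h$-derivative in $[0,1]$. Hence

$$\Delta'\le\left(L-\frac h{b_+^2-h^2}\right)\Delta .$$

By (7), the condition $m'\ge0$ is equivalent to $h\,dk/dh+G(k)\ge0$, where

$$G(K(\chi))=\chi K'(\chi)\,\frac{1-2\chi}{1-3\chi}.$$

The vacuum profile $k_M$ gives equality. If $L_G$ is a local Lipschitz constant of $G$, then on $[b_-,b_+)$

$$h\frac{dk}{dh}+G(k)\ge\left(\frac{h^2}{b_+^2-h^2}-hL-L_G\right)\Delta .$$

This is nonnegative for a short enough interval, so the density is smooth and nonnegative there.

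At the inner edge, taper $m'$ smoothly to zero in a layer just inside $r_1$, thin enough that $\chi<1/3$ in the matter. Rays with $b\ge b_1$ are unaffected. ∎

## Appendix C: Mirror Area of a Light Halo

Set $M=1$ and $\nu=1-\mu$. By Appendix A, $d\nu$ is a nonnegative measure on the outer zone.

**Step 1: constraints from the horizon.** Let $r_p$ be any critical point of $w$, and give quantities evaluated there the subscript $p$. Equation (2) says that $(r^4w_x)_x\ge-2$. For $r<r_p$ this gives

$$r^4w_x\le2(x_p-x)\le2N_p(r_p-r).$$

Integrating from the horizon, where $w=0$, and using $N\le N_p$, we obtain

$$w_p\le\frac{N_p^2}{r_p^2}\,\Gamma\!\left(\frac{r_p}{r_h}\right),\qquad\Gamma(t)=\tfrac23t^3-t^2+\tfrac13 . \tag{C1}$$

For $r>r_p$ we have $r^4w_x\ge-2(x-x_p)$ and $r\ge r_p+x-x_p$. Integrating to infinity gives $w_p\le1/(3r_p^2)$.

Use the latter bound when $r_p\ge3r_h/2$. Otherwise use (C1), noting that $\Gamma(t)/t^2$ increases for $t\ge1$ and that $\Gamma(3/2)=1/3$. Since $w$ vanishes at the horizon and at infinity, we conclude that

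$$\max w\le\frac4{27r_h^2}. \tag{C2}$$

Rays with $b<\tfrac{3\sqrt3}2r_h$ are therefore captured. This lower bound on the shadow is known under other energy conditions [14,19].

Now let $r_p$ be the outermost critical point. Then $y_p\ge1/3$ and $1-\nu_p=1/(3y_p)$. Integrating (A1) gives

$$w=y^2-2(1-\nu)y^3-2\int_0^y y^3\,d\nu, \tag{C3}$$

so $w_p=y_p^2/3-2\int_0^{y_p}y^3d\nu$. On the other hand, (C1) and (A3) give $w_p\le y_p^2\,\Gamma(1/(r_hy_p))$, because $\Gamma$ increases for $t\ge1$. Comparing the two and multiplying by $r_h^3/2$ yields

$$\int_0^{y_p}(1-r_h^3y^3)\,d\nu\le\varepsilon. \tag{C4}$$

The integrand is nonnegative, since $r_hy_p\le r_h/r_p<1$. Thus $\varepsilon\ge0$ and $r_h\le2$, and

$$\int_0^{1/3}(1-8y^3)\,d\nu\le\varepsilon. \tag{C5}$$

In particular $\nu\le27\varepsilon/19$ on $y\le1/3$.

**Step 2: locating the one-loop rays.** Let $W$ be the set of $q=1/b$ for which the ray returns with $|\Phi-2\pi|\le\beta_S$. Choose $p_2<1/\sqrt{27}$ so that

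$$2\int_{1/10}^{p_2}\frac{k_M\,dp}{\sqrt{1/27-p^2}}>3\pi .$$

This is possible because the integral diverges as $p_2\to1/\sqrt{27}$.

By (C5), $\mu$ and $\bar m$ are $1+O(\varepsilon)$ on $y\le1/3$. Equation (A4) then shows that $k\to k_M$ uniformly on $p\le p_2$. Hence $\Phi\to\Phi_M$ uniformly for $q\le p_2$.

A returning ray with $q>p_2$ crosses $[1/10,p_2]$ twice, and has $q^2\le1/[27(1-\varepsilon)^2]$ by (C2). For small $\varepsilon$ it therefore has $\Phi>3\pi$.

Since $\Phi_M$ is strictly monotone, for each fixed small $\eta>0$ the set $W$ eventually lies in $U=[q_*-\eta,q_*+\eta]$, where $q_*=1/b_*$. The estimates here and below are uniform in the distances, because $(p_O,p_S)$ ranges in a compact set and $q_*>1/6$.

**Step 3: the slope of $\Phi$.** Differentiating the expression for $k$ in (A4), with $(\bar my)_y=3\mu-2\bar m$, gives

$$dk=P\,dp-H\,d\nu,\qquad P=\frac{2\bar m-12\bar m\mu y+9\mu^2y}{(1-3\mu y)^3},\qquad H=\frac{3p}{(1-3\mu y)^2}. \tag{C6}$$

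On $p\le p_2$, both $P$ and $H$ converge uniformly to their Schwarzschild values.

Insert (C6) in (6). The terms without $d\nu$ converge uniformly on $U$ to $d\Phi_M/dq$. The part of the $d\nu$ term with $p<q_*-2\eta$ is $O(\varepsilon/\sqrt\eta)$. In the remaining part both values of $j$ contribute, and the coefficient of $(q-p)^{-1/2}d\nu$ is $2pH/(q\sqrt{q+p})$.

Thus, for any $\delta>0$, taking first $\eta$ and then $\varepsilon$ small gives, almost everywhere on $U$,

$$\frac{d\Phi}{dq}\ge\lambda-C\int_{q_*-2\eta}^q\frac{d\nu(p)}{\sqrt{q-p}}, \tag{C7}$$

with

$$\lambda=(1-\delta)\frac{b_*^2}{|b_*'|},\qquad C=(1+\delta)\frac{3\sqrt{2q_*}}{(1-3\chi_*)^2}.$$

By (C5), the total $d\nu$-measure of $[q_*-2\eta,q_*+\eta]$ is at most

$$\nu_0=\frac{(1+\delta)\,\varepsilon}{1-8\chi_*^3}.$$

**Step 4: the measure of $W$.** This step is a weighted form of the classical weak-type estimate for a half-order integral. Let $\sigma(q)=|W\cap(q,\infty)|$, and for $\tau>0$ put $v=(\sigma+\tau)^{-1/2}$. Then

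$$\int_Wv\,dq=2\big(\sqrt{|W|+\tau}-\sqrt\tau\big).$$

Since $q-p\ge\sigma(p)-\sigma(q)$ for $q>p$, we also have

$$\int_{W\cap(p,\infty)}\frac{v\,dq}{\sqrt{q-p}}\le\int_0^{\sigma(p)}\frac{ds}{\sqrt{s\,(\sigma(p)-s)}}\le\pi .$$

Let $\Psi$ be $\Phi-2\pi+\beta_S$ truncated to the range $[0,2\beta_S]$. Almost everywhere, $\Psi'$ equals $\Phi'$ on $W$ and vanishes off $W$. The weight $v$ is nondecreasing and at most $\tau^{-1/2}$. Integration by parts therefore gives

$$\int_Wv\,\Phi'\,dq=\int_Uv\,d\Psi\le\frac{2\beta_S}{\sqrt\tau}.$$

Multiply (C7) by $v$ and integrate over $W$. The three relations above give

$$2\lambda\big(\sqrt{|W|+\tau}-\sqrt\tau\big)\le\frac{2\beta_S}{\sqrt\tau}+\pi C\nu_0 .$$

Taking $\tau=\beta_S/\lambda$, or $\tau\to0$ if $\beta_S=0$, we find

$$\sqrt{|W|}\le\frac{\pi C\nu_0}{2\lambda}+2\sqrt{\frac{\beta_S}{\lambda}} .$$

Finally, $\mathcal A=2\pi\int_Wq^{-3}dq=2\pi b_*^3|W|\,(1+O(\eta))$. Since $\delta$ and $\eta$ are arbitrarily small, this proves (16) with the constant (17).

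**Step 5: examples.** Take the profile (11) with $\Phi_0=2\pi$, and let $d=b_*-b_1\to0$. By (10),

$$\Delta_1\equiv k_M(b_1)-k(b_1)=\frac1\pi\int_{b_1}^{b_*}\frac{f(a)\,a\,da}{\sqrt{a^2-b_1^2}}\sim\frac{\sqrt{b_*^2-b_1^2}}{\pi|b_*'|}.$$

The annulus on which $\Phi=2\pi$ therefore has area

$$\mathcal A_1=\pi(b_*^2-b_1^2)\sim\pi^3b_*'^2\Delta_1^2. \tag{C8}$$

Note that $\Delta_1$ is of order $\sqrt d$. Across the annulus, $p$, $y$ and $r$ change by $O(d)$, while $k$ drops by $\Delta_1+O(d)$.

For the cluster, $m=\chi r$ and $k=K(\chi)$, so $\varepsilon\sim\Delta_1/[\chi_*K'(\chi_*)]$. Substituting in (C8) and using $\chi_*^2(1-2\chi_*)=b_*^{-2}$ gives (18).

To attain $\kappa$, realize the same profile with $N=1$. For $p\le1/b_1$ put

$$y=\int_0^pk\,dp,\qquad r=1/y,\qquad B=1/A=p^2/y^2 .$$

Continue to larger $y$ using (A1) with $\mu$ held constant. This metric is Schwarzschild for $h>b_*$, and has $\Phi=2\pi$ on the same annulus.

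In the annulus $dk/dp<0$. For small $d$, the functions $P$ and $H$ are close to their positive Schwarzschild values there. Equation (C6) thus gives $d\nu>0$ in the annulus, and $d\nu=0$ elsewhere. With $N=1$ we have $\rho+p_r=0$, and (A2) reduces to $16\pi r^2(\rho+p_t)=6y^2\nu_y\ge0$. The metric is therefore admissible.

By (C6), the total increase of $\nu$ is asymptotic to $\Delta_1/H_*$, where $H_*=3/[b_*(1-3\chi_*)^2]$. The horizon is the zero of (C3) near $y=1/2$, and setting $w=0$ there gives equality in (C4). Hence

$$\varepsilon\sim(1-8\chi_*^3)\,\Delta_1/H_* .$$

Substitution in (C8) gives $\mathcal A_1\sim\kappa\varepsilon^2$. In both families $\varepsilon$ depends continuously on $d$, so every small $\varepsilon$ occurs. ∎
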